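# Lie–Hamilton systems beyond the plane: local structure and classification in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local normal form for finite-dimensional real Lie algebras of Hamiltonian vector fields on Poisson manifolds of any dimension, and use it to extend the planar classification of Lie–Hamilton systems. For Poisson structures of rank at most two, and hence for all Lie–Hamilton systems in dimension three, there are exactly nine classes. On a four-dimensional symplectic manifold, every Lie–Hamilton system comes from a Lie algebra of first-order differential operators on the plane or from one of five explicit families. The results hold on an open dense set and require no transitivity, grading or analyticity.

## 1. Introduction

A *Lie system* is a $t$-dependent vector field with values in a finite-dimensional real Lie algebra $V$ of vector fields. It is a *Lie–Hamilton system* when $V$ can be chosen to consist of Hamiltonian vector fields for some Poisson structure [3]. The central classification theorem of Sardón's thesis [1], obtained with Ballesteros, Blasco, Herranz and de Lucas [2], states that on the plane these algebras form twelve classes around generic points. Its proof examines one by one the 28 classes of planar Lie algebras of vector fields [4].

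That method cannot be repeated in higher dimensions, where no complete list of Lie algebras of vector fields is available. Campoamor-Stursberg, Carballal and Herranz [5] describe the systematic analysis of higher-dimensional Lie–Hamilton systems as an open problem, and construct four-dimensional examples from $\mathfrak{sp}(4,\mathbb R)$. The closest general result is due to Alekseevsky and Santi [6]. They reduce the study of graded transitive algebras of symplectic vector fields on $\mathbb R^4$ to two parabolic cases, which they classify under further assumptions. González-López, Kamran and Olver [7] classified the real analytic Lie algebras of first-order differential operators on the plane, and these provide one family of four-dimensional Lie–Hamilton systems.

There is also related work on other classes of vector fields. In three variables one has the complex lists of Lie and Amaldi, catalogued in [8], the description of nilpotent algebras [9], and that of transitive non-solvable ones [10]. Several algebras of our Table 1, or their complexifications, occur in [8, 9]. Contact algebras in dimension three are classified in [12]. In dimension five, special classes were determined by Scheffers [11], and later by Kowalewski and Oseen. Complex forms of some algebras of Table 2 should be expected in those lists, with which we have made no entry-by-entry comparison.

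Here we work directly with the Hamiltonian functions. We enlarge a system of coordinates by means of either an abelian or a Heisenberg ideal, until only a semisimple algebra is left. This alternative comes from the orbit method, and for homogeneous spaces it underlies the Mackey theory of Duflo and Ziegler [13, 14]. Sadetov [15] used it with functions as coefficients. We adapt it to smooth, possibly intransitive, algebras.

The paper is organized as follows.

- **Section 2** fixes the conventions and proves three auxiliary lemmas.
- **Section 3** establishes the normal form in arbitrary dimension (Theorem 3.3).
- **Section 4** classifies Lie–Hamilton systems for Poisson structures of rank at most two (Theorem 4.4). The twelve planar classes are the case without Casimir variables.
- **Section 5** treats four-dimensional symplectic manifolds (Theorem 5.1).

## 2. Geometric fundamentals

### 2.1. Lie–Hamilton algebras and generic points

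All objects are real and smooth unless otherwise stated. We write $X_h=\{h,\cdot\}$, and conjugate pairs satisfy $\{p,x\}=\{v,u\}=1$. Thus $X_h=h_p\partial_x-h_x\partial_p$ for one degree of freedom. The letter $z$ denotes a complete set of Casimir coordinates.

A *Lie–Hamilton algebra* is a finite-dimensional Lie algebra $\mathcal H$ of functions containing $1$. Every finite-dimensional Lie algebra of Hamiltonian vector fields is $V=\{X_h:h\in\mathcal H\}$ for some such $\mathcal H$ [1, 3].

**Definition 2.1.** A statement holds *generically* if every non-empty open set contains a non-empty connected open subset on which it holds.

Equivalently, the statement holds around each point of an open dense set. In proofs we may therefore *shrink* the domain finitely many times. In particular, we always assume that:

- the Poisson structure and the finitely many matrices under consideration have constant rank;
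- each function under consideration is positive, negative or identically zero;
- no non-zero element of a given finite-dimensional space of functions vanishes on an open set.

We shall often use the following remark.

**(★)** If multiplication by a function $\rho$ preserves a non-zero finite-dimensional space of real or complex functions, then $\rho$ is generically constant.

Indeed, $\rho$ is a root of the characteristic polynomial wherever some element of that space is non-zero.

Besides the theorems of Levi and Whitehead, we use three known results.

**(F1)** Near a regular point, functions whose brackets are those of a subfamily of Darboux coordinates, and whose differentials are independent modulo $dz$, extend to Darboux coordinates (Carathéodory–Jacobi–Lie theorem; see [16, 17]).

**(F2)** A smooth family of semisimple Lie brackets on a vector space is locally made constant by a smooth change of basis [18].

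**(F3)** Non-zero adjoint orbits of a complex simple Lie algebra have dimension at least $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number [19, 20]. Hence only $\mathfrak{sl}_2$ has orbits of dimension two, and only $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$ have orbits of dimension four.

### 2.2. Auxiliary lemmas

**Lemma 2.2.** *Let $f_0=1,f_1,\dots,f_r$ be functions of $(b,\xi)$. Generically, the module that they span over the functions of $b$ has a basis containing $1$ whose elements are, for each fixed $b$, linearly independent on every open set of the $\xi$-space.*

*Proof.* Let $j_i(b,\xi)$ be the sequence of all $\xi$-derivatives of $f_i$, including that of order zero. Shrink to a product of balls on which the $j_i$ have maximal rank and, after reordering, $j_0,\dots,j_s$ are a basis of their span at each point. Then $j_i=\sum_{a\le s}c_aj_a$ with smooth $c_a$. Differentiating this identity with respect to $\xi$, and using it again, gives $\sum_a(\partial_\xi c_a)j_a=0$. So the $c_a$ depend only on $b$. ∎

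**Lemma 2.3.** *Let $B$ be connected, $\mathfrak s$ simple, and $\mathfrak g\subset C^\infty(B,\mathfrak s)$ a finite-dimensional subalgebra. If all the evaluation maps $\mathfrak g\to\mathfrak s$ are surjective, then they are isomorphisms.*

*Proof.* The radical of $\mathfrak g$ evaluates to solvable ideals of $\mathfrak s$, so it vanishes. At each point exactly one simple ideal of $\mathfrak g$ has non-zero image. Non-vanishing is an open condition, so this ideal is the same at all points. The other ideals are therefore zero. ∎

**Lemma 2.4.** *A non-zero finite-dimensional Lie algebra $\mathfrak a$ of vector fields $a(x,z)\partial_x$ is generically, after a change $x\mapsto\varphi(x,z)$, one of*
$$F\partial_x,\qquad F\partial_x+\langle x\partial_x\rangle,\qquad\langle\partial_x,x\partial_x,x^2\partial_x\rangle,$$
*where $F$ is a finite-dimensional space of functions of $z$ containing $1$.*

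*Proof.* Suppose that $\mathfrak a$ has a non-zero abelian ideal, and rectify one of its elements to $\partial_x$. The ideal is then $F_0\partial_x$, with $F_0$ a space of functions of $z$. Hence every element of $\mathfrak a$ has the form $(\alpha(z)x+\beta(z))\partial_x$. Multiplication by $\alpha$ preserves $F_0$, so $\alpha$ is constant by (★). A translation of $x$ gives one of the first two forms.

Otherwise $\mathfrak a$ is semisimple. The centralizer of $\partial_x$ is abelian, so there is only one simple ideal. It acts faithfully on some line $z=\mathrm{const}$, and is therefore $\mathfrak{sl}(2,\mathbb R)$ by Lie's classification on the line. Take a basis with $[X_1,X_2]=X_1$, $[X_1,X_3]=2X_2$, $[X_2,X_3]=X_3$, and rectify $X_1=\partial_x$. After a translation $X_2=x\partial_x$, and the last two relations force $X_3=x^2\partial_x$. ∎

## 3. On the local structure of Lie–Hamilton algebras

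**Definition 3.1.** An *adapted system of type $(k,l)$* for $\mathcal H$ is a family of functions $x^1,\dots,x^k;\,w^1,\dots,w^{2l}$ on an open set, with differentials independent modulo $dz$, such that:

1. the $x^i$ commute with each other and with the $w^a$, and the $w^a$ form $l$ mutually commuting conjugate pairs;
2. for every $h\in\mathcal H$, one has $\{h,x^i\}\in A$ and $\{h,w^a\}\in A+\sum_bAw^b$, where $A$ is the algebra of functions of $(x,z)$.

An *adapted function* is an adapted system of type $(1,0)$. An adapted system is *maximal* if $(k,l)$ is lexicographically largest among the adapted systems on open subsets of its domain.

The empty system is adapted and $2(k+l)$ is bounded by the rank. So maximal systems exist generically, and they remain maximal under shrinking.

**Example 3.2.** For the planar algebra $\langle1,p,x,xp\rangle$ the function $x$ is adapted. For the two-photon algebra $\langle1,x,p,x^2,xp,p^2\rangle$, the pair $w=(x,p)$ is adapted of type $(0,1)$.

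**Theorem 3.3.** *Let $\mathcal H$ be a Lie–Hamilton algebra on a Poisson manifold of any dimension. Generically, there exist*

- *Darboux coordinates $(x^i,p_i;\,w;\,\xi;\,z)$, where $(x;w)$ is a maximal adapted system of type $(k,l)$;*
- *an integer $0\le e\le k$ and a real semisimple Lie algebra $\mathfrak s$, possibly zero;*
- *functions $\mu_\alpha(y,\xi)$, with $y=(x^{e+1},\dots,x^k,z)$, obeying the commutation relations of a basis of $\mathfrak s$,*

*such that every $h\in\mathcal H$ has the form*
$$h=\sum_{i=1}^ea^i(x,z)\,p_i+Q(x,z;w)+\sum_\alpha\gamma^\alpha(x,z)\,\mu_\alpha(y,\xi),\tag{3.1}$$
*with $Q$ a polynomial of degree at most two in $w$.*

*For each fixed $y$, the $\mu_\alpha$ are linearly independent and $\xi\mapsto\mu(y,\xi)$ is a local symplectomorphism onto an open subset of a coadjoint orbit of $\mathfrak s$. If $k=l=0$, the restriction of $\mathcal H$ to each leaf is $\langle1,\mu_\alpha\rangle$.*

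*Proof.* Extend a maximal adapted system to Darboux coordinates by (F1). Condition 2 of Definition 3.1 shows that each $h\in\mathcal H$ splits as
$$h=h'+Q_h,\qquad h'=\sum_{i=1}^ka^i(x,z)p_i+g(x,z,\xi),$$
where $Q_h$ is a polynomial in $w$ over $A$, of degree at most two and without constant term. We have $\{h_1,h_2\}'-\{h_1',h_2'\}\in A$. Therefore the $A$-module $L$ spanned by the functions $h'$ is a Lie algebra containing $A$.

Let $K\subset L$ be the ideal of elements that commute with all the $x^i$. Shrink so that the vectors $(a^i)$ have constant rank $e$. Then $K$ is a finitely generated $A$-module of functions of $(x,z,\xi)$, with $A$-bilinear bracket. By Lemma 2.2, $\bar K=K/A$ is the module of sections of a bundle of finite-dimensional Lie algebras over the $(x,z)$-space. Note that $\{h,g\}=\{h',g\}$ for $h\in\mathcal H$ and $g\in K$.

*Step 1: the fibres of $\bar K$ are semisimple.* Let $\kappa$ be the fibrewise Killing form. For $f\in L$, the operator $D=\{f,\cdot\}$ is a derivation of $\bar K$ and acts on $A$ as a vector field. Taking traces in $\operatorname{ad}(Dg)=[D,\operatorname{ad}g]$ yields
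$$D\kappa(g_1,g_2)=\kappa(Dg_1,g_2)+\kappa(g_1,Dg_2).$$
Thus $\ker\kappa$ is $L$-invariant, and its fibres are solvable by Cartan's criterion.

Suppose that $\ker\kappa\neq0$, and let $I/A$ be the last non-zero term of its derived series. Then $\{L,I\}\subset I$ and $\{I,I\}\subset A$. So the bracket defines a skew-symmetric form on $I/A$. Its kernel $I_0/A$ is $L$-invariant by the Jacobi identity.

If $I_0\neq A$, choose a maximal family $\tilde x$ in $I_0$ that is functionally independent modulo $(x,z)$. It is non-empty and its elements commute. By the constant rank theorem, all the elements of $I_0$ are functions of $(x,\tilde x,z)$. Hence $(x,\tilde x;w)$ is adapted, contrary to maximality.

If $I_0=A$, lift a symplectic $A$-basis of $I/A$ to functions $\tilde w\in I$. Their differentials are independent modulo $dx,dw,dz$, because their matrix of brackets is invertible and they commute with $x,w,z$. Also $\{h,\tilde w\}\in I$. Hence $(x;w,\tilde w)$ is adapted, again a contradiction.

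So $\ker\kappa=0$. Central extensions of semisimple algebras split, and (F2) gives
$$K=A\oplus\{K,K\},\qquad\{K,K\}=\bigoplus_\alpha A\mu_\alpha,$$
where the $\mu_\alpha$ have the constant structure coefficients of a semisimple algebra $\mathfrak s$.

*Step 2: the choice of momenta.* The vector fields $\sum a^i\partial/\partial x^i$ induced by $L$ span an involutive distribution of rank $e$. After a $z$-dependent change of the $x^i$, it is spanned by the first $e$ coordinate fields. Choose $P_1,\dots,P_e\in L$ with $\{P_i,x^j\}=\delta_i^j$.

At each $(x,z)$, the map $\mu_\alpha\mapsto\{P_i,\mu_\alpha\}\in\{K,K\}$ is a derivation of $\mathfrak s$, hence inner. Subtracting an element of $\{K,K\}$ from $P_i$, we obtain $\{P_i,\mu_\alpha\}=0$.

Now $\{P_i,P_j\}\in K$ commutes with all the $\mu_\alpha$, so it belongs to $A$. By the Jacobi identity these functions are the components of a closed two-form in $x^1,\dots,x^e$. The Poincaré lemma with parameters lets us add elements of $A$ to the $P_i$ so that they commute.

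By (F1), the functions $x$, $w$ and $p_i=P_i$ $(i\le e)$ extend to Darboux coordinates. The $\mu_\alpha$ commute with all of them, so they depend only on $(y,\xi)$. Since $L=\bigoplus_{i\le e}Ap_i\oplus K$, we obtain (3.1).

*Step 3: the coadjoint orbits.* For fixed $y$, suppose that the Hamiltonian vector fields of the $\mu_\alpha$ do not span the $\xi$-directions. Generically they then have a common first integral $f(y,\xi)$ with $d_\xi f\neq0$. By (3.1), $f$ commutes with $\mathcal H$, so $(x,f;w)$ is adapted. This contradicts maximality.

The vector fields therefore span, and the equivariant map $\mu(y,\cdot)$ is a local symplectomorphism onto an open subset of an orbit. Linear independence follows from Lemma 2.2. Finally, if $k=l=0$, then $K=L=A\mathcal H$, which gives the last assertion. ∎

## 4. Classification of Lie–Hamilton systems in dimension three

Throughout this section the Poisson structure has rank two, with any number of Casimir variables $z$. We write $C$ for the space of Casimir functions in $\mathcal H$. The letters $F,F_j$ denote finite-dimensional spaces of functions of $z$. We set $\zeta=u+iv$ and note that
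$$\{\tfrac12|\zeta|^2,\operatorname{Re}(f\bar\zeta)\}=\operatorname{Re}(if\bar\zeta)$$
for every complex function $f$ independent of $u,v$.

### 4.1. Simple Lie algebras

Define
$$S^-_c=\Big\langle u^2,\ uv,\ v^2+\frac c{u^2}\Big\rangle\simeq\mathfrak{sl}(2,\mathbb R),\qquad S^+_c=\big\langle v,\ \sqrt{c-v^2}\cos u,\ \sqrt{c-v^2}\sin u\big\rangle\simeq\mathfrak{so}(3).$$

**Lemma 4.1.** *A Lie algebra of functions isomorphic to $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{so}(3)$ is generically $S^\mp_{c}$, with $c=c(z)$, in suitable Darboux coordinates. Here $u,v,c$ are functions of the elements of the algebra. If $c\le0$, then $S_c^-$ has an adapted function.*

*Proof.* For $\mathfrak{sl}(2,\mathbb R)$, take a basis with
$$\{\mu_2,\mu_1\}=2\mu_1,\qquad\{\mu_3,\mu_1\}=4\mu_2,\qquad\{\mu_2,\mu_3\}=-2\mu_3.$$
After shrinking, and changing the signs of $\mu_1,\mu_3$ if necessary, we have $\mu_1>0$. Put $u=\sqrt{\mu_1}$, $v=\mu_2/u$ and $c=\mu_1\mu_3-\mu_2^2$.

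For $\mathfrak{so}(3)$, take a basis with $\{\mu_1,\mu_2\}=-\mu_3$ and cyclically. Put $u=\arg(\mu_1+i\mu_2)$, $v=\mu_3$ and $c=\sum\mu_\alpha^2$.

In both cases $\{v,u\}=1$ and $c$ commutes with $u,v$, so $c=c(z)$. If $c\le0$ in the first case, the function $y=(uv+\sqrt{-c})/u^2$ satisfies
$$\{\mu_1,y\}=-2,\qquad\{\mu_2,y\}=-2y,\qquad\{\mu_3,y\}=-2y^2,$$
so it is adapted. ∎

### 4.2. Imprimitive Lie algebras

If $x$ is an adapted function, then $\mathcal H$ consists of functions $a(x,z)p+f(x,z)$. Let $M$ be the ideal of those with $a=0$.

**Proposition 4.2.** *Generically, after a canonical change $x\mapsto\varphi(x,z)$, $p\mapsto(p+\psi(x,z))/\varphi_x$, such an algebra is one of the following.*

*(a) $\mathcal H=M$.*

*(b) $\mathcal H=\langle a_i(z)p+g_i(x,z):1\le i\le r\rangle+M$, where the $a_i$ are linearly independent, $a_1=1$ and $g_1=0$. If $r\ge2$, the $g_i$ and the elements of $M$ are polynomials in $x$.*

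*(c) $\mathcal H=\langle xp+\phi(z)\rangle+Fp+C+F_1x+\dots+F_dx^d$, where $d\ge0$, $1\in F$ and $F\cdot F_{j+1}\subset F_j$.*

*(d) $\mathcal H=\langle p,\ xp+\lambda(z),\ x^2p+2\lambda(z)x\rangle+C$.*

*Proof.* Let $\mathfrak a=\{a\partial_x\}\simeq\mathcal H/M$. If $\mathfrak a=0$, we have (a). Otherwise apply Lemma 2.4, and shift $p$ so that a chosen element of $\mathcal H$ over $\partial_x$ equals $p$. Then $\partial_xM\subset M$.

Let $\mathfrak a=F\partial_x$, and suppose that $F$ contains a non-constant function $a$. The operators $\partial_x$ and $a\partial_x$ commute on $M\otimes\mathbb C$. For each eigenvalue $\lambda$ of $\partial_x$ there is a common eigenvector $f$, and $(\lambda a-\lambda')f=0$ for some constant $\lambda'$. Since $a$ is not constant on any open set, $\lambda=0$. Thus $\partial_x$ is nilpotent on $M$. As $\partial_xg_i=\{p,a_ip+g_i\}\in M$, we obtain (b).

Let $\mathfrak a=F\partial_x+\langle x\partial_x\rangle$. The relation $[\partial_x,x\partial_x]=\partial_x$ makes $\partial_x$ nilpotent on $M$. For $h=ap+f\in\mathcal H$, the coefficient $a_x$ is constant and $f_x=\{p,h\}-a_xp\in M$. So all the functions $f$ are polynomials in $x$.

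Write an element over $x\partial_x$ as $D=x(p+\tilde g)+\phi(z)$, with $\tilde g$ polynomial in $x$, and take $p+\tilde g$ as the new $p$. Then $\operatorname{ad}D$ has eigenvalue $-1$ on $a(z)p$, eigenvalue $0$ on $xp$, and eigenvalue $j$ on $f(z)x^j$. Decomposing $\mathcal H$ into eigenspaces gives (c).

If $\mathfrak a\simeq\mathfrak{sl}(2,\mathbb R)$, choose the element $p$ in a Levi factor. The commutation relations force this factor to have the basis in (d). The finite-dimensional module $M$ consists of polynomials in $x$ and is stable under $x^2\partial_x$. Hence $M=C$. ∎

### 4.3. Primitive Lie algebras

**Proposition 4.3.** *Suppose that $\mathcal H$ has no adapted function on any open set. Then generically, in suitable Darboux coordinates, $\mathcal H$ is one of:*

*(i) $S_c^\pm+C$, with $c=c(z)>0$;*

*(ii) $\langle\frac12|\zeta|^2+\phi(z)\rangle+\operatorname{Re}(F\bar\zeta)+C$, with $F\neq0$ a complex vector space of complex functions;*

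*(iii) $\langle u^2,uv,v^2\rangle+Fu+Fv+C$, with $F\neq0$.*

*Proof.* A maximal adapted system has type $(0,0)$ or $(0,1)$.

In type $(0,0)$, Theorem 3.3 and (F3) show that $\mathfrak s$ is $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{so}(3)$. Lemma 2.3 gives $\mathcal H/C\simeq\mathfrak s$. This central extension splits, and Lemma 4.1 gives (i).

In type $(0,1)$, the elements of $\mathcal H$ are polynomials of degree at most two in $u,v$. Let $\mathfrak q_z\subset\mathfrak{sl}(2,\mathbb R)$ be the algebra of their quadratic parts at $z$.

Suppose that $\mathfrak q_z$ is zero, two-dimensional, or spanned by a form that is not definite. Then there is a non-zero linear form $\ell$, smooth in $z$, with $\{\mathfrak q_z,\ell\}\subset\mathbb R\ell$. In the respective cases, take any linear form, a factor of a generator of the derived algebra, or a factor of the generator. Such an $\ell$ would be adapted, so only two cases remain.

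*The algebra $\mathfrak q_z$ is spanned by a definite form.* After a $z$-dependent linear symplectic change, every element reads
$$h=\tfrac12\rho_h|\zeta|^2+\operatorname{Re}(f_h\bar\zeta)+\phi_h.$$
Choose $R\in\mathcal H$ with $\rho_R\neq0$, and translate $\zeta$ so that $f_R=0$. Some $f_h$ is non-zero, since otherwise $|\zeta|^2$ would be adapted. As $\{R,h\}=\operatorname{Re}(i\rho_Rf_h\bar\zeta)$, the space of the $f_h$ with $\rho_h=0$ is non-zero. It is stable under multiplication by each $i\rho_h$, so all the $\rho_h$ are constant by (★). Normalize $\rho_R=1$. Then $\operatorname{Re}(if_h\bar\zeta)$ and $\operatorname{Re}(f_h\bar\zeta)=-(\operatorname{ad}R)^2h$ belong to $\mathcal H$, which gives (ii).

*The algebra $\mathfrak q_z$ is $\mathfrak{sl}(2,\mathbb R)$.* By Lemma 2.3, the quadratic parts form a copy of $\mathfrak{sl}(2,\mathbb R)$. Its evaluations at nearby points differ by inner automorphisms, so a $z$-dependent linear symplectic change makes the quadratic parts constant.

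Choose a Levi factor of $\mathcal H$, and translate so that its element over $uv$ is $uv+\phi(z)$. On $u^2,u,1,v,v^2$ the eigenvalues of $\operatorname{ad}(uv)$ are $2,1,0,-1,-2$. Hence the Levi factor contains $u^2$ and $v^2$, and equals $\langle u^2,uv,v^2\rangle$. The elements of degree at most one form a submodule, which must be $Fu+Fv+C$. Finally, $F\neq0$, since otherwise $u/v$ would be adapted. ∎

### 4.4. Local classification

**Table 1.** *Lie algebras of Hamiltonian vector fields for Poisson structures of rank at most two. Here $M$ is a finite-dimensional space of functions of $(x,z)$. Hamiltonians and conditions are understood modulo Casimir functions. The planar labels are those of [1, 4].*

| Class | Hamiltonian functions | Conditions | On a generic orbit |
|---|---|---|---|
| $\mathrm I_{12}^z$ | $M$ | none | orbit of dimension $\le1$ |
| $\mathrm I_{14}^z$ | $\langle a_i(z)p+g_i(x,z)\rangle_{i\le r}+M$ | see (4.1) | $\mathrm I_{14}$ |
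| $\mathrm I_{16}^z$ | $\langle xp\rangle+Fp+\sum_{j=1}^dF_jx^j$ | $1\in F$, $d\ge1$, $F_d\ne0$, $F\cdot F_{j+1}\subset F_j$ | $\mathrm I_8$ or $\mathrm I_{16}$ |
| $\mathrm P_1^z$ | $\langle x^2+p^2\rangle+\operatorname{Re}(F\cdot(x-ip))$ | $F\ne0$ complex | $\mathrm P_1$ |
| $\mathrm P_5^z$ | $\langle x^2,xp,p^2\rangle+Fx+Fp$ | $F\ne0$ | $\mathrm P_5$ |
| $\mathrm P_2$ | $\langle x^2,xp,p^2+x^{-2}\rangle$ | none | $\mathrm P_2$ |
| $\mathrm I_4$ | $\langle x^2,xp,p^2-x^{-2}\rangle$ | none | $\mathrm I_4$ |
| $\mathrm I_5$ | $\langle x^2,xp,p^2\rangle$ | none | $\mathrm I_5$ |
| $\mathrm P_3$ | $\langle p,\sqrt{1-p^2}\cos x,\sqrt{1-p^2}\sin x\rangle$ | none | $\mathrm P_3$ |

In class $\mathrm I_{14}^z$, the data are as in Proposition 4.2(b), some $g_i$ or some element of $M$ depends on $x$, and
$$a_i\partial_xM\subset M,\qquad a_i\partial_xg_j-a_j\partial_xg_i\in M.\tag{4.1}$$

**Theorem 4.4.** *Let $V$ be a finite-dimensional real Lie algebra of Hamiltonian vector fields for a Poisson structure of rank at most two on a manifold of dimension $n\ge2$. The rank condition is automatic for $n\le3$. Generically, $V$ is diffeomorphic to the algebra of vector fields $h_p\partial_x-h_x\partial_p$ defined by exactly one of the nine classes of Table 1, with $z\in\mathbb R^{n-2}$. Conversely, each entry of the table defines such a Lie algebra.*

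*Proof.* The converse is immediate from the stated conditions.

Suppose that the orbits of $V$ have dimension at most one. Either $V=0$, or we can take as $x$ an element of $\mathcal H$ with $X_x\neq0$. Every $X_h$ is then proportional to $X_x$, so $h=h(x,z)$. This is class $\mathrm I_{12}^z$.

Now let the orbits be two-dimensional, and apply Proposition 4.2 or 4.3.

- Cases (ii) and (iii) give $\mathrm P_1^z$ and $\mathrm P_5^z$.
- Case (b) gives $\mathrm I_{14}^z$.
- Case (c) gives $\mathrm I_{16}^z$ if some $F_j\ne0$. If all the $F_j$ vanish, the canonical coordinates $\tilde x=\log|p|$, $\tilde p=-xp$ turn it into $\langle\tilde p\rangle+Fe^{\tilde x}$, of class $\mathrm I_{14}^z$.
- In cases (d) and (i), Lemma 4.1 gives $S_c^\pm$.

When $c\neq0$, dividing $u,v$ by $|c|^{1/4}$ maps the vector fields of $S_c^-$ onto those of $S^-_{\pm1}$. Dividing $v$ by $\sqrt c$ maps those of $S_c^+$ onto those of $S_1^+$. This yields the last four rows. The three algebras $S_c^-$ are the Milne–Pinney algebras, whose planar classes are identified in [1, 2].

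Finally, the orbits and the restriction of $V$ to them are preserved by diffeomorphisms. The last column of the table therefore separates the nine classes. ∎

For $n=2$, each of the first three rows splits into two classes of [1], namely $\mathrm I_1,\mathrm I_{12}$, then $\mathrm I_{14A},\mathrm I_{14B}$, then $\mathrm I_8,\mathrm I_{16}$. We recover the twelve planar classes.

**Example 4.5.** With generic coefficients, the system
$$\dot x=p,\qquad\dot p=-\omega^2(t)x+b_0(t)+b_1(t)z,\qquad\dot z=0$$
has class $\mathrm P_5^z$ with $F=\langle1,z\rangle$. Its algebra has dimension seven, but only five on each orbit. So it is not a planar system with an idle variable.

**Example 4.6.** The algebra $S^-_c$ with $c(z)=z$ has two-dimensional orbits everywhere. Its class is $\mathrm P_2$ for $z>0$ and $\mathrm I_4$ for $z<0$. Thus Definition 2.1 cannot be replaced by constancy of the orbit dimension.

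## 5. Classification of Lie–Hamilton systems in dimension four

By Theorem 4.4, only symplectic structures remain. We use Darboux coordinates $(x,p,u,v)$ and write $\mathbb P_d$ for the polynomials in $x$ of degree at most $d$.

Let $\mathcal H_1$ be a Lie–Hamilton algebra of functions $a(x)p+f(x)$. Let $F$ be a finite-dimensional space of functions of $x$ with $\{\mathcal H_1,F\}\subset F$ and $F\cdot F\subset\mathcal H_1$. Then
$$W(F,\mathcal H_1)=\langle u^2,uv,v^2\rangle+Fu+Fv+\mathcal H_1$$
is a Lie–Hamilton algebra. For $F\neq0$, Proposition 4.2 without variables $z$ reduces the pair $(F,\mathcal H_1)$ to one of the following forms, where $M\ni1$ is a finite-dimensional space of functions of $x$:
$$\begin{aligned}
&\text{(a)}&&\mathcal H_1=M,&&F\cdot F\subset M;\\
&\text{(b)}&&\mathcal H_1=\langle p\rangle+M,&&F\cdot F\subset M,\quad\partial_xF\subset F,\quad\partial_xM\subset M;\\
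&\text{(c)}&&\mathcal H_1=\langle p,xp\rangle+\mathbb P_r,&&F=\mathbb P_d,\quad r\ge2d;\\
&\text{(d)}&&\mathcal H_1=\langle1,\,p,\,xp+\lambda,\,x^2p+2\lambda x\rangle,&&F=\mathbb R.
\end{aligned}\tag{5.1}$$
Indeed, a non-zero finite-dimensional space stable under $\partial_x$ and $x\partial_x$ is some $\mathbb P_d$, and stability under $x^2\partial_x$ forces $d=0$.

**Table 2.** *Lie–Hamilton algebras on a symplectic four-manifold. Here $\zeta_1=x+ip$, $\zeta_2=u+iv$ and $a,b\in\{1,2\}$.*

| Family | Lie–Hamilton algebra |
|---|---|
| $\mathrm Q_1$ | A finite-dimensional algebra of functions $\alpha(x,u)p+\beta(x,u)v+f(x,u)$ |
| $\mathrm Q_2$ | $S_c^\pm+\mathcal H_1$, with $c>0$ constant and $\mathcal H_1$ any planar Lie–Hamilton algebra in $(x,p)$ |
| $\mathrm Q_3$ | $S^\pm_{c(x)}+M$, with $c(x)>0$ and $M$ a finite-dimensional space of functions of $x$ |
| $\mathrm Q_4$ | $W(F,\mathcal H_1)$, with $F\ne0$ and $(F,\mathcal H_1)$ as in (5.1) |
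| $\mathrm Q_5$ | All polynomials of degree at most two in $x,p,u,v$ |
| $\mathrm Q_6$ | The span of $1$ and the real and imaginary parts of $\zeta_a\bar\zeta_b$ and $\zeta_a\sqrt{c+\varepsilon(\zeta_1\bar\zeta_1+\zeta_2\bar\zeta_2)}$, with $c\in\mathbb R$ and $\varepsilon=\pm1$ |

Family $\mathrm Q_6$ is $\mathfrak{su}(3)\oplus\mathbb R$ for $\varepsilon=-1$ and $\mathfrak{su}(2,1)\oplus\mathbb R$ for $\varepsilon=1$.

The map $\alpha p+\beta v+f\mapsto\alpha\partial_x+\beta\partial_u+f$ identifies $\mathrm Q_1$ with the finite-dimensional Lie algebras of first-order differential operators on the plane. In the analytic category these are completely classified in [7], up to changes of variables and gauge transformations. Both operations are induced by canonical transformations.

**Theorem 5.1.** *Every Lie–Hamilton algebra on a four-dimensional symplectic manifold is generically contained, in suitable Darboux coordinates, in an algebra of Table 2. Consequently, around generic points, the four-dimensional Lie–Hamilton systems are exactly the systems diffeomorphic to the Hamilton equations of a curve $h_t$ in an algebra of Table 1 (with $n=4$) or Table 2.*

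The second assertion follows from the first and Theorem 4.4. To prove the first, take a maximal adapted system of type $(k,l)$. If $k=2$, Theorem 3.3 gives $\mathrm Q_1$. We treat $k=0$ and $k=1$ in turn.

### 5.1. The case $k=0$

If $l=2$, then (3.1) gives $\mathrm Q_5$.

If $l=1$, then $\mathfrak s$ has a two-dimensional orbit. By (F3) and Lemma 4.1, it acts as $S_c^\pm$, and $c>0$ because there is no adapted function. Thus $\mathcal H$ lies in $\mathrm Q_2$, with $\mathcal H_1$ the two-photon algebra.

Let $l=0$. Then $\mathcal H=\mathbb R\oplus\mathfrak s$ acts on an open subset of a four-dimensional coadjoint orbit $\mathcal O$, and every simple factor acts non-trivially. If $\mathfrak s$ is not simple, then $\mathcal O$ is a product of two surfaces, and we obtain $\mathrm Q_2$ as before.

If $\mathfrak s$ is simple, (F3) shows that it is $\mathfrak{sl}(2,\mathbb C)$ or a real form of $\mathfrak{sl}_3$ or $\mathfrak{sp}_4$. Identify $\mathfrak s^*$ with $\mathfrak s$ by the real part of the trace form. By the Jordan normal form, each $Y\in\mathcal O$ is $\lambda\,\mathrm{Id}$ plus a matrix of rank one, with $\lambda=0$ in the case of $\mathfrak{sp}_4$.

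**Lie algebras $\mathfrak{sl}(2,\mathbb C)$ and $\mathfrak{sl}(3,\mathbb R)$.** The map $Y\mapsto\operatorname{im}(Y-\lambda)$ is an equivariant submersion from $\mathcal O$ onto $\mathbb{CP}^1$ or $\mathbb{RP}^2$. If $Z_1,Z_2\in\mathfrak s$ preserve this line, then $[Z_1,Z_2]$ annihilates it, and
$$\operatorname{tr}(Y[Z_1,Z_2])=\operatorname{tr}((Y-\lambda)[Z_1,Z_2])=0.$$
So the fibres are Lagrangian. Coordinates on the base form an adapted system of type $(2,0)$, contrary to $k=0$.

**Real forms of $\mathfrak{sp}_4$.** The forms $\mathfrak{sp}(2)$ and $\mathfrak{sp}(1,1)$ consist of quaternionic matrices, which have even complex rank. They are thus excluded. The rank-one elements of $\mathfrak{sp}(4,\mathbb R)$ form, up to sign, the image of $\mathbb R^4\setminus\{0\}$ under the quadratic momentum map. So $\mathcal H$ lies in $\mathrm Q_5$.

**Lie algebras $\mathfrak{su}(3)$ and $\mathfrak{su}(2,1)$.** Here $\lambda$ is imaginary, and $Y-\lambda=\pm i\,\eta\otimes\langle\eta,\cdot\rangle$ for some $\eta=(\zeta_0,\zeta_1,\zeta_2)\in\mathbb C^3$, where $\langle\cdot,\cdot\rangle$ is the invariant Hermitian form. Hence $\mathcal O$ is the symplectic reduction by $U(1)$ of a level set
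$$|\zeta_0|^2-\varepsilon(|\zeta_1|^2+|\zeta_2|^2)=c.$$
The elements of $\mathcal H$ are restrictions of Hermitian forms, plus constants. On the slice $\zeta_0>0$, the variables $\zeta_1,\zeta_2$ are canonical after rescaling and, if necessary, conjugation. This is $\mathrm Q_6$.

### 5.2. The case $k=1$

Let $x$ be adapted, so that every $h\in\mathcal H$ has the form $a(x)p+g_h(x,u,v)$. Let $A$ be the algebra of functions of $x$. Put $\mathfrak a=\{a\partial_x\}$, and let $\mathcal H_0$ be the ideal of elements with $a=0$.

Suppose first that $\mathfrak a=0$. Then $\mathcal H$ lives on the rank-two Poisson manifold with coordinates $(u,v,x)$. It has no adapted function $y$ there, since $(x,y)$ would have type $(2,0)$. Proposition 4.3 applies, and its coordinates extend by (F1). Case (i) is $\mathrm Q_3$. Cases (ii) and (iii) lie in $\mathrm Q_4$(a). In case (ii), take the real and imaginary parts of $F$, and enlarge $C$ by $\phi$ and by their products.

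From now on $\mathfrak a\ne0$. By Lemma 2.4, it is $\langle\partial_x\rangle$, $\langle\partial_x,x\partial_x\rangle$ or $\langle\partial_x,x\partial_x,x^2\partial_x\rangle$. By (F1) we may take an element of $\mathcal H$ over $\partial_x$ as the coordinate $p$.

The $A$-module $K$ spanned by the $g_h$ is the set of $p$-independent elements of the Lie algebra $A\mathcal H$. It is free by Lemma 2.2 and stable under $\{p,\cdot\}=\partial_x$. Solving a linear differential equation gives a basis independent of $x$. Thus
$$K=A\otimes\mathfrak k,$$
where $\mathfrak k$ is a planar Lie–Hamilton algebra in $(u,v)$. An adapted function for $\mathfrak k$ would give, together with $x$, a system of type $(2,0)$. So, by Proposition 4.3, we may assume that $\mathfrak k$ is one of
$$S_c^\pm+\mathbb R,\qquad\langle1,u,v,u^2,uv,v^2\rangle,\qquad\langle1,u,v,|\zeta|^2\rangle.$$

Let $\mathfrak k_0(x)\subset\mathfrak k$ be the evaluation of $\mathcal H_0$ at $x$. It is an ideal, because for $g\in\mathcal H_0$ we have $\{g_h,g\}=\{h,g\}-a\{p,g\}$, and both brackets on the right lie in $\mathcal H_0$. Moreover, $\mathfrak k/\mathfrak k_0(x)$ is a quotient of the vector space $\mathcal H/(\mathcal H_0+\mathbb Rp)$, so it has dimension at most two.

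It follows that $\mathfrak k_0(x)=\mathfrak k$ in the first two cases, and that $\mathfrak k_0(x)\supset\langle1,u,v\rangle$ in the third. In the first two cases $\mathcal H_0$ therefore has no adapted function on the $(u,v,x)$-space, and Proposition 4.3 applies to it.

**Simple fibre.** Here $\mathcal H_0=S^\pm_{c(x)}+C$ in suitable coordinates. The simple algebra $S_c^\pm=\{\mathcal H_0,\mathcal H_0\}$ is an ideal of $\mathcal H$. Hence $\mathcal H=S_c^\pm\oplus\mathcal H_1$, where $\mathcal H_1$ is its centralizer.

By Lemma 4.1, the elements of $\mathcal H_1$ commute with $u,v,c$. Take one lying over $\partial_x$ as the new $p$. Then $(x,p,u,v)$ are Darboux coordinates, $c$ is constant, and $\mathcal H_1$ depends only on $(x,p)$. This is $\mathrm Q_2$.

**Two-photon fibre.** Here $\mathcal H_0=\langle u^2,uv,v^2\rangle+Fu+Fv+C$ in suitable coordinates, which we extend by (F1). By complete reducibility, $\mathcal H$ is the sum of $\mathcal H_0$ and the centralizer $\mathcal H_1$ of $\langle u^2,uv,v^2\rangle$. The elements of $\mathcal H_1$ are independent of $u,v$. Hence $\mathcal H=W(F,\mathcal H_1)$, which is $\mathrm Q_4$.

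**Euclidean fibre.** Now every element has the form
$$h=ap+\tfrac12\rho|\zeta|^2+\operatorname{Re}(f\bar\zeta)+\phi,$$
with coefficients depending on $x$. The map $h\mapsto a\partial_x+i\rho$ is a Lie algebra morphism onto an algebra $\mathfrak b$ of operators. This algebra preserves the space $T$ of the coefficients $f$ of elements with $a=\rho=0$.

We have $T\ne0$. This is clear if $\rho$ vanishes on $\mathcal H_0$. Otherwise $\mathfrak k_0(x)=\mathfrak k$ at some $x$, and brackets of elements of $\mathcal H_0$ give non-zero elements of $T$. By (★), $\rho$ is constant for every element of $\mathcal H_0$.

We use two canonical transformations that fix $x$:
$$(\zeta,p)\mapsto\big(e^{i\theta(x)}\zeta,\ p+\tfrac12\theta'|\zeta|^2\big),\qquad(\zeta,p)\mapsto\big(\zeta+\eta(x),\ p-\operatorname{Re}(i\eta'\bar\zeta)+\psi(x)\big).$$
The rotation replaces $\rho$ by $\rho-a\theta'$. The translation leaves $a$ and $\rho$ unchanged.

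*After a rotation, $\rho$ is constant for every $h\in\mathcal H$.* There are three possibilities.

- If $\dim\mathfrak a=1$, rotate so that $\partial_x\in\mathfrak b$. Then $\mathfrak b\subset\langle\partial_x,i\rangle$.
- If $\dim\mathfrak a=2$, then $[\mathfrak b,\mathfrak b]$ is one-dimensional, because $i$ is central. Rotate its generator to $\partial_x$. The condition $[\partial_x,x\partial_x+i\rho]\in\langle\partial_x\rangle$ gives $\rho'=0$.
- If $\dim\mathfrak a=3$, then $[\mathfrak b,\mathfrak b]\simeq\mathfrak{sl}(2,\mathbb R)$. After a rotation its basis is $\partial_x$, $x\partial_x+i\beta$, $x^2\partial_x+2i\beta x$, with $\beta\in\mathbb R$. So $T$ consists of polynomials. Applying the last operator to one of highest degree $d$ gives $d+2i\beta=0$, whence $\beta=0$.

Suppose now that some $R\in\mathcal H_0$ has $\rho=1$. After a translation, $R=\frac12|\zeta|^2+\phi_R(x)$. Then $(\operatorname{ad}R)^2h=-\operatorname{Re}(f\bar\zeta)$ for every $h$. Hence
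$$\mathcal H=\operatorname{Re}(T\bar\zeta)\oplus\mathcal H^0,$$
where $\mathcal H^0$ is the subalgebra of elements with $f=0$, and $iT=T$.

Since the $\rho$ are constant, the parts $ap+\phi$ of the elements of $\mathcal H^0$ form a Lie algebra $\mathcal H_1$. It preserves the span $F$ of the real and imaginary parts of $T$. Thus $\mathcal H\subset W(F,\mathcal H_1+F\cdot F)$, which is $\mathrm Q_4$.

Finally, suppose that $\rho$ vanishes on $\mathcal H_0$. Being constant, it also vanishes on $\{\mathcal H,\mathcal H\}$. If $\dim\mathfrak a$ were $1$ or $3$, then $\rho$ would vanish on all of $\mathcal H$ in the present coordinates. This is impossible, since $K\subset A\mathcal H$ contains a function with non-zero quadratic part.

So $\dim\mathfrak a=2$ and $\mathcal H$ is solvable. Choose $P\in\{\mathcal H,\mathcal H\}$ over $\partial_x$. It has $\rho=0$, so a translation turns it into $p$. The operator $\operatorname{ad}P=\partial_x$ is nilpotent on $\mathcal H$, because $P$ lies in the derived algebra of a solvable algebra. All coefficients are therefore polynomials in $x$, and
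$$\mathcal H\subset W(\mathbb P_d,\langle p,xp\rangle+\mathbb P_{2d})$$
for $d$ large. This is $\mathrm Q_4$(c), and the proof of Theorem 5.1 is complete. ∎

**Example 5.2.** The last algebra has dimension $4d+8$ and preserves no Lagrangian foliation. Indeed, it contains $(u-u_0)^2+(v-v_0)^2$ for all $u_0,v_0$. At a zero, the linearization of the corresponding vector field rotates the $(u,v)$-plane and annihilates the $(x,p)$-plane. These are its only invariant planes, and both are symplectic. Thus there are four-dimensional Lie–Hamilton algebras of arbitrarily large dimension outside $\mathrm Q_1$.

## 6. Conclusions and outlook

- Theorem 3.3 reduces every Lie–Hamilton algebra, around generic points, to three ingredients: functions linear in momenta, quadratic polynomials, and momentum maps of a semisimple algebra.
- Theorem 4.4 extends the planar classification to dimension three, and to rank-two Poisson structures in any dimension. Its nine classes are mutually exclusive.
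- Theorem 5.1 gives normal forms for all remaining Lie–Hamilton systems in dimension four. It lists algebras that contain the $t$-dependent Hamiltonian. It does not enumerate their subalgebras, and its families may overlap. The finer list of $\mathrm Q_1$ is that of [7], which concerns the analytic case.
- Normal forms at non-generic points, and explicit lists for Poisson structures of rank at least four in higher dimensions, are not obtained here.
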